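# The Coupling Window Required for Multiple Access Demodulation in the Lifted Signal Graph

Claude

*Autonomous unpublished manuscript*

*Abstract*—Iterative cancellation of randomly modulated binary signals on a spatially coupled graph is considered. Schlegel and Truhachev proved that in the absence of noise any load $\alpha$ is supported by a coupling window $W=e^{O(\alpha\ln\alpha)}$. We show that $W\ge 4^\alpha/\alpha$ suffices for $\alpha\ge3$, and that the smallest working window is asymptotic to $c\,4^\alpha/\alpha$. The constant $c\approx0.041$ is defined by a two-variable recursion. This is a special case of a sharp high-load threshold that holds for all window sizes and noise levels, in which the window acts as an additional noise. We then show that unequal coupling weights reduce the required window from exponential to linear in the load, and determine the best noiseless threshold exactly for every window size.

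*Index Terms*—random signaling, iterative demodulation, spatial coupling, threshold saturation

## I. INTRODUCTION

Spatial coupling originated with convolutional low-density parity-check codes [2], whose iterative decoding thresholds approach those of optimal decoding [3]. Schlegel and Truhachev [1] applied it to the random multiple access channel. Without coupling, their demodulator fails at loads above roughly $2.1$, even in the absence of noise. With coupling to $W$ neighbors on each side, they proved that it removes all interference at any load $\alpha>2$ if $\sigma^2=0$ and $W>\exp(15\alpha\ln\alpha+20\alpha)$.

The limit $W\to\infty$ is now well understood. Threshold saturation was studied for CDMA in [4], and coupled transmission was shown to approach channel capacity in [5]. It was proved for compressed sensing in [6] and for general scalar recursions in [7], [8]. The window bounds in the general theorems are sufficient conditions which degenerate as $\sigma\to0$. Applying them at an exponentially small auxiliary noise level points to $W=e^{O(\alpha)}$, but does not identify the window that is actually needed. For sparse superposition codes, a sufficient width proportional to the signal-to-noise ratio appears in [9].

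Less is known about how a finite window fails. The decoding wave can be pinned by the discreteness of the chain, as analyzed for the Curie–Weiss model in [10]. For compressed sensing, [11] observed numerically that this effect can be large at low noise. We are not aware of an earlier result giving the order of the window required in [1], or a matching converse.

In this paper we determine this window, including the leading constant, and extend the result to every noise level. The achievability proof uses the potential and spatial summation ideas of [6]–[8]. The new ingredients are a shift of the variances which absorbs the discretization error, and a limiting recursion which describes the pinned front. We also optimize the coupling weights, whose benefit was observed numerically in [11]–[13].

## II. SYSTEM MODEL

In the system of [1], $K$ streams of binary symbols are modulated onto random unit-energy waveforms in $N$ dimensions and received in Gaussian noise of variance $\sigma^2$. The load is $\alpha=K/N$. Each symbol is split into fragments which are spread over $w=2W+1$ consecutive graph replicas. Our results hold for every integer $w\ge1$.

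The mean squared error of a soft bit at signal-to-noise ratio $s$ is

$$g(s)=\mathrm E\big[(1-\tanh(s+\sqrt s\,\xi))^2\big],\qquad \xi\sim\mathcal N(0,1).$$

Let $x_i^t$ be the noise and interference variance, and $y_i^t$ the soft bit variance, at position $t$ and iteration $i$. After shifting the index of $y$ by $W$, the iteration equations of [1] read

$$x_i^t=\sigma^2+\alpha\sum_{j=0}^{w-1}c_j\,y_i^{t-j},\qquad y_{i+1}^t=g\Bigg(\sum_{j=0}^{w-1}\frac{c_j}{x_i^{t+j}}\Bigg)\quad(t\ge1),\tag{1}$$

with $c_j=1/w$. The anchors are $y_i^t=0$ for $t\le0$, and the initial values are $y_0^t=1$ for $t\ge1$. We put $1/0=\infty$ and $g(\infty)=0$. As in [1], our theorems are statements about this recursion. General weights $c_j>0$ with sum one are considered in Section IV.

The update is continuous, and it is monotone in $y$, $\alpha$ and $\sigma$. Hence $y_i^t$ is nondecreasing in $t$ and decreases in $i$ to a fixed point $(x^t,y^t)$. The limits $x^*,y^*$ as $t\to\infty$ are the suprema over $t$, and satisfy

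$$x^*=\sigma^2+\alpha y^*,\qquad y^*=g(1/x^*).\tag{2}$$

We say that the demodulator *converges* if $x^*\le2\sigma^2$. For $\sigma=0$ this means $x_i^t\to0$ for all $t$. For $\sigma>0$ it implies $x^*\le\sigma^2+\alpha e^{-1/(4\sigma^2)}$. The demodulator *stalls* if $y^*>1/2$, which implies $y^*\ge1-2/\alpha$. Both implications follow from (2) and Lemma 1 below.

A *subsolution* is a sequence $z^t\in[0,1]$ which vanishes for $t\le0$ and is not decreased anywhere by the update. By monotonicity, every subsolution satisfies $z^t\le y^t$. In particular, either $y\equiv0$ or $y^t>0$ for all $t\ge1$. Indeed, for $\sigma>0$ positivity is clear, and for $\sigma=0$ a nonzero fixed point can be shifted so that its first positive entry is at $t=1$.

## III. UNIFORM COUPLING

Let $c_j=1/w$. We begin with an explicit sufficient condition.

*Theorem 1:* Let $\alpha\ge3$. The demodulator converges if

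$$\sigma^2+\frac1w\le\frac{\alpha}{2\cdot4^{\alpha}}.\tag{3}$$

In particular, for $\sigma=0$ it converges whenever $W\ge4^\alpha/\alpha$. In that case there is an $I=I(\alpha,W)$ such that

$$y_{i+1}^t\le\exp\big(-1/(2\alpha w\,y_i^t)\big)\le y_i^t/2\qquad\text{for } i\ge It.$$

*Proof:* See Appendix A.

At $\alpha=3$ this requires $W\ge22$, while the bound of [1] exceeds $10^{47}$. Smaller loads are covered by monotonicity.

To find the exact threshold we introduce the *front recursion*. For $\nu\ge0$ and $a>0$, let

$$q_0=\nu,\quad p_1=a,\qquad q_t=q_{t-1}+p_t,\qquad p_{t+1}=p_t\,e^{1/(2q_t)},\tag{4}$$

and define

$$H(\nu,a)=\lim_{t\to\infty}(\ln q_t-2p_t),\qquad \Phi(\nu)=\sup_{a>0}e^{H(\nu,a)}.$$

Appendix B shows that the limit exists, that $\Phi$ is positive and continuous on $[0,\infty)$, and that

$$\nu-\tfrac12\le\Phi(\nu)\le\nu+\tfrac12.\tag{5}$$

Our main result is the following.

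*Theorem 2:* For every $\epsilon\in(0,1)$ there is an $\alpha_\epsilon$ such that, for all $\alpha\ge\alpha_\epsilon$, all $w\ge1$ and all $\sigma\ge0$:

(a) if $\alpha w\ge(1+\epsilon)\,4^\alpha\,\Phi(w\sigma^2)$, the demodulator converges;

(b) if $\alpha w\le(1-\epsilon)\,4^\alpha\,\Phi(w\sigma^2)$, the demodulator stalls.

*Proof:* See Appendix C.

Setting $\sigma=0$ gives the smallest working window and the supremum of the supported loads:

$$W_{\min}(\alpha)\sim\frac{\Phi(0)}2\,\frac{4^\alpha}{\alpha},\qquad \alpha_{\rm coupling}(W)=\frac12\log_2\frac{W\log_2W}{\Phi(0)}+o(1).$$

Numerical evaluation of (4) gives $\Phi(0)\approx0.083$, with the supremum near $a=0.63$. This value is not used in any proof.

## IV. WEIGHTED COUPLING

The exponential window is a consequence of equal weights. Let

$$\alpha_{\max}=\frac1{\max_{s>0}s\,g(s)}\approx2.1$$

be the noiseless load limit of the uncoupled system.

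*Theorem 3:*

(a) Let $\sigma=0$, $w\ge1$ and $\alpha>0$. There are weights $c_0,\dots,c_{w-1}$ for which the demodulator converges if and only if $\alpha<w\,\alpha_{\max}$.

(b) Let $\epsilon\in(0,1)$, and let $\alpha$ be sufficiently large in terms of $\epsilon$. If $\sigma^2\le4^{-(1+\epsilon)\alpha}$ and $w\ge30\alpha/\epsilon$, the demodulator converges with weights $c_j\propto(1+\epsilon/8)^j$.

*Proof:* See Appendix D.

For example, the two-replica coupling of [1] supports $\alpha=2.81$ with equal weights, and loads up to $2\alpha_{\max}\approx4.2$ with unequal weights. In part (b), at the largest allowed noise, the load is a fraction $1/(1+\epsilon)-o(1)$ of capacity. Noise can only increase the variances, so part (a) shows that the linear dependence on $\alpha$ in (b) is optimal.

## V. DISCUSSION

The Shannon limit for the present normalization is $\alpha=\frac12\log_2(1+\alpha/\sigma^2)$. Theorem 2 says that, at high load, the uniformly coupled demodulator attains this limit with $\sigma^2$ replaced by

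$$\sigma_{\rm eff}^2=\Phi(w\sigma^2)/w.$$

As $\sigma\to0$, the loss in load therefore vanishes if $w\sigma^2\to\infty$, and grows without bound if $w\sigma^2\to0$. The uniform window must thus scale with $1/\sigma^2$. By Theorem 3, a window logarithmic in $1/\sigma^2$ reaches any fixed fraction of capacity when the weights are geometric.

Theorem 2 is asymptotic, and we do not prove a rate for it. Table I compares the solution of $\alpha w=\Phi(0)4^\alpha$ with the noiseless thresholds computed in [1]. The remaining offset is consistent with the slow approach of $-g'/g$ to its limit $1/2$.

TABLE I. NOISELESS LOAD THRESHOLDS.

| $W$ | 5 | 10 | 20 | 50 |
|---|---|---|---|---|
| Computed in [1] | 4.3 | 4.9 | 5.5 | 6.2 |
| Asymptotic formula | 4.6 | 5.2 | 5.7 | 6.5 |

## APPENDIX A
## PROOF OF THEOREM 1

We first collect the properties of $g$, then derive an inequality for the fixed point, and finally show that it excludes a stall. Let $G(s)=\int_s^\infty g$.

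*Lemma 1:* We have $g(0)=1$, $G(0)=\ln4$, and

$$\frac12\le-\frac{g'(s)}{g(s)}\le\frac12+\min\Big\{\frac12,\frac1{2s}\Big\}\qquad(s>0).$$

Consequently $1-s\le e^{-s}\le g(s)\le e^{-s/2}$ and $g\le G\le2g$. As $s\to\infty$, we have $G(s)/g(s)\to2$, and $g(s-d)/g(s)\to e^{d/2}$ uniformly for bounded $d$.

*Proof:* The density of $s+\sqrt s\,\xi$ at $z$ is $e^{z-s/2}$ times that of $\sqrt s\,\xi$. The even part of $e^z(1-\tanh z)^2$ is $\operatorname{sech}z$. Hence

$$g(s)=e^{-s/2}\phi(s),\qquad \phi(s)=\mathrm E\operatorname{sech}(\sqrt s\,\xi).$$

The function $\phi$ decreases, while $\sqrt s\,\phi(s)=(2\pi)^{-1/2}\int e^{-z^2/(2s)}\operatorname{sech}z\,dz$ increases. Also $\phi'(s)=\frac12\mathrm E\operatorname{sech}''(\sqrt s\,\xi)\ge-\phi(s)/2$, because $\operatorname{sech}''=\operatorname{sech}-2\operatorname{sech}^3$. This proves the derivative bounds.

Finally, $\int_0^\infty(2\pi s)^{-1/2}e^{-s/2-z^2/(2s)}ds=e^{-|z|}$ gives $G(0)=\int e^{-|z|}\operatorname{sech}z\,dz=\ln4$. This is also an instance of the I-MMSE relation [14]. ∎

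We use the following elementary bound repeatedly. Suppose that $f>0$ satisfies $f(s-d)\le e^{\lambda d}f(s)$ for $d\ge0$, and that $F(s)=\int_s^\infty f$ is finite. Integration, together with $1-e^{-v}\ge v/(1+v)$ and $e^v-1\le v/(1-v)$, gives

$$\frac{d\,f(s-d)}{1+\lambda d}\le F(s-d)-F(s)\le\frac{d\,f(s)}{1-\lambda d},\tag{6}$$

where the upper bound requires $\lambda d<1$. This applies to $f=\alpha g$ with $\lambda=1$.

For any weights, $s^*=1/x^*$ and $\psi=G(s^*)+s^*g(s^*)$ satisfy, when $x^*>0$,

$$\psi\le G(0)=\ln4,\qquad \alpha\psi\le2\alpha y^*+1.\tag{7}$$

Now take uniform weights and $y\not\equiv0$. Put $\nu=w\sigma^2$, $a_t=\alpha y^t$ and $u_t=wx^t$. For $t\ge1$ the fixed point equations are

$$u_t=\nu+\sum_{j=0}^{w-1}a_{t-j},\qquad s_t=\sum_{j=0}^{w-1}\frac1{u_{t+j}},\qquad a_t=\alpha g(s_t).\tag{8}$$

*Lemma 2:* Let $U_t=\ln(1+u_t)-\alpha G(s_t)$. Then $U_1\le\ln(1+\nu)$, and

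$$U_T\ge\ln(1+wx^*)-\alpha\psi\qquad\text{for every }T\ge1.$$

*Proof:* The first claim follows from $u_1=\nu+a_1$ and $\alpha G(s_1)\ge a_1$.

Let $b_t=1/(1+u_t)$ and $d_t=s_t-s_{t+1}=1/u_t-1/u_{t+w}\ge0$. Then

$$b_t-b_{t+w}=\frac{d_t}{(1+1/u_t)(1+1/u_{t+w})}\le\frac{d_t}{1+d_t}.$$

By concavity of the logarithm and (6),

$$U_{t+1}-U_t\le(a_{t+1}-a_{t+1-w})\,b_t-a_{t+1}(b_t-b_{t+w})=B_{t+1}-B_t,$$

where $B_t=\sum_{k=t-w+1}^{t}a_kb_{k+w-1}\ge0$. Thus $U_t-B_t$ is nonincreasing, and

$$U_T\ge\lim_{t\to\infty}(U_t-B_t)=\ln(1+wx^*)-\alpha G(s^*)-\frac{w\alpha y^*}{1+wx^*}.$$

The last fraction is at most $\alpha y^*s^*$. ∎

With $\eta=\sigma^2+1/w$, Lemma 2 and (7) give

$$\ln(1+\alpha y^*/\eta)\le\min\{\alpha\ln4,\ 1+2\alpha y^*\}.\tag{9}$$

*Lemma 3:* Let $\alpha\ge3$.

(i) For any weights, $x^*\le1/(3\alpha)$ implies convergence.

(ii) For uniform weights and $\eta\le\frac\alpha2e^{-1-\alpha}$, the demodulator converges or stalls.

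*Proof:* (i) Assume $x^*>0$. Then $s^*\ge3\alpha$, and

$$1-\sigma^2/x^*=\alpha s^*g(s^*)\le3\alpha^2e^{-3\alpha/2}<1/2.$$

(ii) Here $\eta<0.03$. The concave function $z\mapsto\ln(1+z/\eta)-1-2z$ is positive at $z=3\eta$ and at $z=\alpha/2$. By (9), either $\alpha y^*>\alpha/2$, which is a stall, or $\alpha y^*<3\eta$. In the second case $x^*<4\eta\le2\alpha e^{-1-\alpha}\le1/(3\alpha)$, and (i) applies. ∎

Condition (3) implies the hypothesis of Lemma 3(ii). A stall would give $\alpha y^*/\eta>4^\alpha$, contrary to (9). This proves convergence.

It remains to prove the speed statement for $\sigma=0$. Since $x_i^t\le\alpha y_i^t$, the term $j=0$ in (1) gives $y_{i+1}^t\le\exp(-1/(2\alpha wy_i^t))$. Choose $\delta_0$ so that $e^{-1/(2\alpha w\delta)}\le\delta/2$ for $0<\delta\le\delta_0$.

Some iterate has $y_i^1<\delta_0$. By continuity, this remains true if the anchors are held at a sufficiently small $\delta\in(0,\delta_0)$ instead of zero. From then on, the modified system satisfies $y_{i+1}^1\le\frac12\max\{\delta,y_i^1\}$. It therefore reaches $y^1_I\le\delta$ for some $I$.

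In the original system, once the positions up to $t$ are at most $\delta$, they remain so. Comparison with the shifted modified system shows that position $t+1$ is at most $\delta$ after $I$ more iterations. Hence $y_i^t\le\delta$ for $i\ge It$. ∎

## APPENDIX B
## THE FRONT RECURSION

Let $f,F,\lambda$ be as in (6), with $f$ defined on $\mathbb R$. Dropping the terms of (8) that lie a full window away gives the *free recursion*

$$u_0=\nu,\qquad a_t=f(s_t),\qquad u_t=u_{t-1}+a_t,\qquad s_{t+1}=s_t-1/u_t,\tag{10}$$

in which $s_1$ is a parameter. For $f(s)=e^{-s/2}$, $\lambda=1/2$ and $F=2f$, this is (4).

*Lemma 4:* Along (10), the sequence $U_t=\ln(u_t+\lambda)-F(s_t)$ is nonincreasing, with $U_1\le\ln(\nu+\lambda)$. The sequence $L_t=\ln(u_t-\lambda)-F(s_{t+1})$ is nondecreasing from any $t\ge0$ with $u_t>\lambda$.

*Proof:* Inequality (6) with $d=1/u_t$ gives

$$\ln\frac{u_{t+1}+\lambda}{u_t+\lambda}\le\frac{a_{t+1}}{u_t+\lambda}\le F(s_{t+1})-F(s_t)\le\frac{a_t}{u_t-\lambda}\le\ln\frac{u_t-\lambda}{u_{t-1}-\lambda},$$

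where the last two inequalities are used when $u_{t-1}>\lambda$. The bound on $U_1$ follows from $F\ge f/\lambda$. ∎

For (4) these sequences are $U_t=\ln(q_t+\frac12)-2p_t$ and $L_t=\ln(q_t-\frac12)-2p_{t+1}$. We have $q_t\ge ta\to\infty$, and monotonicity of $L_t$ gives $p_{t+1}=O(\ln q_t)$. Hence $U_t-L_t\to0$, and both sequences tend to the finite limit $H(\nu,a)$.

Being both a decreasing and an increasing limit of continuous functions, $H$ is continuous on $[0,\infty)\times(0,\infty)$. The bound on $U_1$ gives the upper bound in (5). For $\nu>1/2$, letting $a\to0$ in $H\ge L_0$ gives the lower bound. We also have

$$H(\nu,a)\le\ln(\nu+a+\tfrac12)-2a,\qquad H(\nu,a)=H(q_{T-1},p_T)\quad(T\ge1).\tag{11}$$

We refer to the use of the second relation as *restarting at $T$*.

*Lemma 5:* $\Phi$ is continuous on $[0,\infty)$.

*Proof:* As a supremum of continuous functions, $\Phi$ is lower semicontinuous. Let $\nu_n\to\nu$ and $H(\nu_n,a_n)\to h>-\infty$. We must show $h\le\ln\Phi(\nu)$, and we may pass to subsequences.

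By (11), $a_n$ is bounded. If $a_n\not\to0$, continuity of $H$ finishes the proof. The same holds if we can restart with $q_{T-1}\to\nu$ and $p_T\not\to0$. So assume $a_n\to0$, and suppress $n$ in the orbit $(q_t,p_t)$.

*Case $\nu=0$.* As long as $p_t\le1/8$, induction gives $q_t\le\nu_n+2p_t\le1/2$ and $p_{t+1}\ge e\,p_t$ for large $n$. Let $T\ge2$ be the first index with $p_T>1/8$. If $T\ge3$, then

$$1/8\ge p_{T-1}\ge p_{T-2}\exp\big(1/(2\nu_n+4p_{T-2})\big).$$

Since $p\,e^{1/(4p)}\ge e/4$ for all $p>0$, this forces $p_{T-2}\to0$. Hence $q_{T-2}\to0$, which is also true if $T=2$. If $p_{T-1}\not\to0$, restart at $T-1$. Otherwise $q_{T-1}\to0$, and we restart at $T$.

*Case $\nu>0$.* Let $C$ denote constants depending only on $\nu$. While $q_t\le\nu+1$, the ratio $p_{t+1}/p_t$ lies between two constants greater than one, so that $\sum_{k\le t+1}p_k\le Cp_{t+1}$. By restarting at the first index with $p_T\ge|\nu_n-\nu|$, we may therefore assume $|\nu_n-\nu|\le Ca_n$, with $a_n\to0$ still.

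Let $(q'_t,p'_t)$ be the orbit started from $(\nu,a_n)$. Let $N$ be the last index with $\max\{q_N,q_N'\}\le\nu+1$. Then $N=O(\ln(1/a_n))$ and $\sum_{t\le N}(p_t+p_t')\le C$. Put $D_t=\sum_{j=1}^t|q_j-q_j'|$. For $t\le N$, (4) gives $|\ln(p_{t+1}/p'_{t+1})|\le CD_t$, and hence

$$|q_t-q_t'|\le Ca_n+CD_{t-1}\sum_{k\le t}(p_k+p_k')\le Ca_n+C(p_t+p_t')D_{t-1}.$$

Iterating yields $D_N\le CNa_n\prod_{t\le N}(1+C(p_t+p_t'))\to0$. Thus $q_N-q_N'\to0$ and $p_{N+1}/p_{N+1}'\to1$.

The numbers $p_{N+1},p'_{N+1}$ are bounded. They are also bounded away from zero, since one of $q_{N+1},q_{N+1}'$ exceeds $\nu+1$. Restarting both orbits at $N+1$ and using uniform continuity of $H$ on compact sets gives $H(\nu_n,a_n)-H(\nu,a_n)\to0$. ∎

Lemma 5, positivity and (5) show that $\Phi(\nu)/(1+\nu)$ is bounded above and below by positive constants.

## APPENDIX C
## PROOF OF THEOREM 2

In both parts we consider a sequence of counterexamples with $\alpha\to\infty$, and write $\nu=w\sigma^2$. Passing to a subsequence, $\nu$ tends to some $\bar\nu\in[0,\infty]$. All asymptotic notation refers to this sequence.

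*Part (a).* The hypothesis gives $\eta=(1+\nu)/w=O(\alpha4^{-\alpha})$. By Lemma 3(ii), a system that does not converge must stall, so $y^*\to1$. Lemma 2 and (7) then give, uniformly in $t\ge1$,

$$U_t\ge\ln(\alpha wy^*4^{-\alpha})\ge\ln\big((1+\epsilon)\Phi(\nu)\big)-o(1).\tag{12}$$

If $\bar\nu=\infty$, this contradicts $U_1\le\ln(1+\nu)$ and (5).

Let $\bar\nu<\infty$. We show that the fixed point (8), viewed from its front, tends to an orbit of (4). Fix $\delta\in(0,1)$. Let $T$ be the first index with $u_T>\nu+\delta$, and put $m=\lfloor w/2\rfloor$.

Since $a_t$ is nondecreasing, $a_T\ge\delta/w$, and so $s_T\le2\ln(\alpha w/\delta)$. On the other hand, $s_T\ge m/u_{T+m}$. As $w$ grows at least exponentially in $\alpha$, it follows that $u_{T+m}\to\infty$. Therefore

$$s_t-s_{t+1}=1/u_t-o(1)\qquad\text{uniformly for }t\ge\max\{1,T-m\}.\tag{13}$$

For $t<T$ we have $u_t\le\bar\nu+2$. By (13) and Lemma 1, $a_t\le r\,a_{t+1}$ for $T-m\le t<T$, where $r=e^{-1/(2\bar\nu+6)}<1$. Hence

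$$a_{T-j}\le r^{\min\{j,m\}}a_T\quad(j\ge0),\qquad \delta<u_T-\nu\le a_T\Big(\frac1{1-r}+wr^m\Big).\tag{14}$$

Thus $a_T$ is bounded away from zero.

In the other direction, (12) gives

$$a_t\le\alpha G(s_t)\le\ln(1+u_{t-1}+a_t)+O(1).$$

By induction, $a_{T+k}$ and $u_{T+k}$ are bounded for each fixed $k\ge0$. In particular $s_{T+k}\to\infty$, and (14) gives $a_{T+k-w}\to0$.

Pass to a subsequence with $u_{T-1}\to\nu'\in[\bar\nu,\bar\nu+\delta]$ and $a_T\to a>0$. By (8), (13) and Lemma 1, for each fixed $k\ge1$,

$$(u_{T-1+k},a_{T-1+k})\to(q_k,p_k),\qquad U_{T-1+k}\to\ln(1+q_k)-2p_k,$$

where $(q_k,p_k)$ is the orbit (4) started from $(\nu',a)$. Using (12) and then letting $k\to\infty$, we obtain

$$\Phi(\nu')\ge e^{H(\nu',a)}\ge(1+\epsilon)\Phi(\bar\nu).$$

For small $\delta$ this contradicts Lemma 5.

*Part (b).* If $w$ is bounded along a subsequence, $z^t=3/4$ for $t\ge1$ is eventually a subsolution, because its variances are at least $3\alpha/(4w)$. If $\sigma\ge\sigma_0>0$ along a subsequence, then $y^*\ge g(\sigma_0^{-2})$, so $x^*\to\infty$ and $y^*\to1$. Both cases give a stall.

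We may thus assume $w\to\infty$ and $\sigma\to0$, so that $w/\Phi(\nu)\to\infty$. Since $y^*$ is nondecreasing in $\alpha$, we may lower $\alpha$ until

$$\alpha w=(1-\epsilon)4^\alpha\Phi(\nu).\tag{15}$$

The lowered loads still tend to infinity.

We build a subsolution from (10) with $f=\alpha g$ and $\lambda=1$, extending $g$ by $g(s)=1$ for $s<0$. From here on $u_t,a_t,s_t$ refer to (10). Put $\delta=\epsilon/4$. We claim that there are fixed $a>0$ and $k\ge0$ such that the orbit with $a_1=a$ eventually satisfies

$$u_k>1,\qquad L_k\ge\ln\Phi(\nu)-\delta.\tag{16}$$

If $\bar\nu=\infty$, take $a=\delta/4$ and $k=0$, and use $L_0\ge\ln(\nu-1)-2a$ and (5).

If $\bar\nu<\infty$, choose $a$ with $H(\bar\nu,a)>\ln\Phi(\bar\nu)-\delta$. Then choose $k$ with $q_k>1$ and $\ln(q_k-1)-2p_{k+1}>\ln\Phi(\bar\nu)-\delta$. Since $s_1\to\infty$, Lemma 1 shows that (10) tends termwise to this orbit of (4). Together with Lemma 5, this proves (16).

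Let $T=\lfloor\delta w\rfloor+1$, so that eventually $k<T\le w$. Lemma 4 gives $L_{T-1}\ge L_k$. With $g\le1$, (15) and (16), we get

$$\alpha s_T\ge\alpha\ln4-\alpha G(s_T)\ge\ln\frac{\alpha w}{u_{T-1}}+\epsilon-\delta.\tag{17}$$

The right side is positive, because $u_{T-1}\le w(\sigma^2+\delta\alpha)$.

Lemma 4 also gives $U_T\le\ln(1+\nu)$, while $u_T\ge\delta wa$. By (15),

$$\alpha\int_0^{s_T}g\le\alpha\ln4-\ln\frac{\delta wa}{1+\nu}=\ln\alpha+O(1).$$

Hence $s_T=O(\ln\alpha/\alpha)$. It follows that $a_Ts_T\ge\alpha s_T(1-s_T)=\alpha s_T-o(1)$.

Define $z^t=a_{\min\{t,T\}}/\alpha$ for $t\ge1$, and $z^t=0$ otherwise. Let

$$\hat u_t=\nu+\alpha\sum_{j=0}^{w-1}z^{t-j},\qquad \hat s_t=\sum_{j=0}^{w-1}\frac1{\hat u_{t+j}}.$$

The sequence $\hat u_t$ is nondecreasing. It equals $u_t$ for $t\le T$, and $u_{T-1}+(t-T+1)a_T$ for $T\le t\le w$.

In $\hat s_T$ we bound the terms with indices up to $w$ by an integral. Each of the other $T-1$ terms is at most $1/((w-T+1)a_T)$. This gives

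$$a_T\hat s_T\le\ln\frac{\hat u_w}{u_{T-1}}+\frac{T-1}{w-T+1}\le\ln\frac{\alpha w}{u_{T-1}}+\frac\delta{1-\delta}+o(1).$$

Since $\delta/(1-\delta)<\epsilon-\delta$, comparison with (17) shows that eventually $\hat s_T\le s_T$.

For $t\ge T$ we therefore have $\hat s_t\le s_T$. For $1\le t<T$,

$$\hat s_t\le\sum_{j=t}^{T-1}\frac1{u_j}+\hat s_T\le s_t.$$

Thus $g(\hat s_t)\ge z^t$ for all $t\ge1$, and $z$ is a subsolution. Consequently $y^*\ge g(s_T)\to1$, which is a stall. ∎

## APPENDIX D
## PROOF OF THEOREM 3

Throughout, $s_t=\sum_jc_j/x^{t+j}$ is evaluated at the limiting fixed point.

*Part (a).* Suppose $\alpha\ge w\alpha_{\max}$. Let $s$ maximize $sg(s)$, and put $z^t=g(s)$ for $t\ge1$. For any weights, the variance at position $t+j$ is at least $\alpha c_jg(s)$. The argument of $g$ in (1) is therefore at most $w/(\alpha g(s))\le s$. Hence $z$ is a nonzero subsolution.

Conversely, let $\alpha<w\alpha_{\max}$ and $c_j\propto(1+\kappa)^j$. Suppose $y\not\equiv0$, so that $y^1>0$. From $s_1\ge c_0/x^1=1/(\alpha y^1)$ and $y^1\le e^{-s_1/2}\le8/s_1^2$ we get $y^1\ge1/(8\alpha^2)$. Moreover,

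$$x^{1+j}\le\alpha\Big(c_jy^1+\sum_{l<j}c_l\Big)\le\alpha c_j\,(y^1+1/\kappa).$$

Therefore

$$\frac1{\alpha_{\max}}\ge s_1y^1\ge\frac{w}{\alpha\,(1+8\alpha^2/\kappa)},$$

which is false for large $\kappa$.

*Part (b).* By monotonicity and Lemma 3(i), it suffices to prove $x^*\le1/(3\alpha)$ when $\sigma^2=4^{-(1+\epsilon)\alpha}$. Put $\kappa=\epsilon/8$, $a_t=\alpha y^t$ and $d_t=s_t-s_{t+1}\ge0$.

Concavity of the logarithm, an exchange of nonnegative sums, and summation by parts give

$$\ln\frac{x^*}{\sigma^2}\le\sum_{t\ge0}\frac{x^{t+1}-x^t}{x^t}=\sum_{t\ge0}(a_{t+1}-a_t)s_t=\alpha y^*s^*+\sum_{t\ge0}a_{t+1}d_t.$$

Since $c_j=(1+\kappa)c_{j-1}$, we have $d_t\le c_0/\sigma^2+\kappa s_{t+1}$. By (6),

$$a_{t+1}d_t\le\alpha(1+d_t)\int_{s_{t+1}}^{s_t}g(s)\,ds\le\alpha\int_{s_{t+1}}^{s_t}\Big(1+\frac{c_0}{\sigma^2}+\kappa s\Big)g(s)\,ds.$$

Summing, and using (7) and $\int_0^\infty sg(s)\,ds\le4$, we obtain

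$$\ln\frac{x^*}{\sigma^2}\le\alpha\Big(\ln4+\frac{c_0}{\sigma^2}\ln4+4\kappa\Big).$$

Now $c_0\le(1+\kappa)^{1-w}\le e^{1-10\alpha/3}$ and $\sigma^2\ge16^{-\alpha}$. Hence $c_0/\sigma^2\le\epsilon/4$ for large $\alpha$, and

$$\ln x^*\le-\epsilon\alpha(\ln4-1).$$

This gives $x^*\le1/(3\alpha)$ for large $\alpha$. ∎
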